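# The critical Bergman weight of a Fuchsian disc bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi proved that, on the disc bundle defined by the uniformization of a compact hyperbolic Riemann surface, the intersection of the weighted Bergman spaces $A^2_\alpha$, $\alpha>-1$, is dense in the space of holomorphic functions. We determine the exact critical weight for every Fuchsian holonomy $\rho$. It is $1/\chi(\rho)-2$, where $\chi(\rho)$ is the geodesic stretch. Except for the uniformizing representation and its mirror image, this number is less than $-1$, and bounded holomorphic functions are dense. For totally geodesic ball bundles of any dimension, which include the two exceptions, functions of logarithmic growth are dense.

## 1. Introduction

### Setting

Give the unit ball $\mathbb B^m$ the invariant distance defined by
$$\cosh^2\frac{d(a,b)}2=\frac{|1-\langle a,b\rangle|^2}{(1-|a|^2)(1-|b|^2)}.\tag{1}$$
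On $\mathbb D=\mathbb B^1$ the curvature is $-1$, and $\mu$ denotes hyperbolic area.

Let $\Gamma\subset\operatorname{Aut}(\mathbb B^m)$ be a torsion-free cocompact lattice, $\Sigma=\mathbb B^m/\Gamma$, and $\rho:\Gamma\to\operatorname{Aut}(\mathbb B^n)$ a homomorphism. Put
$$X=\mathbb B^m\times\mathbb B^n,\qquad \gamma(z,w)=(\gamma z,\rho(\gamma)w),\qquad \Omega=X/\Gamma .$$
Fix a smooth equivariant map $h:\mathbb B^m\to\mathbb B^n$. It is Lipschitz, and any two choices are a bounded distance apart. After conjugating $\rho$, we assume $h(0)=0$. Set
$$\ell(z,w)=d(h(z),w),\qquad \delta=\cosh^{-2}(\ell/2),\qquad\text{so that}\quad e^{-\ell}\le\delta\le4e^{-\ell}.$$
Then $\ell$ is an exhaustion of $\Omega$, and $-\delta$ is a defining function of $\Omega$ in the associated $\mathbb{CP}^n$-bundle. For $n=1$ the boundary is Levi-flat.

For $\alpha>-1$ let $A^p_\alpha(\Omega)=\mathcal O(\Omega)\cap L^p(\delta^\alpha dV)$, where $dV$ is a smooth volume form on the $\mathbb{CP}^n$-bundle. Density always refers to the compact-open topology.

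### Previous results

* For $m=n=1$ and $h(z)=z$, Adachi [1] proved that $\bigcap_{\alpha>-1}A^2_\alpha(\Omega)$ is dense in $\mathcal O(\Omega)$, and that the Hardy space $A^2_{-1}(\Omega)$ consists of constants.
* For $m=n=1$ and $h(z)=\bar z$, he proved that bounded holomorphic functions are constant, and announced that $A^2_\alpha(\Omega)$ is infinite dimensional for $\alpha>-1$ [2].
* Lee and Seo extended the density theorem to $h(z)=z$ in all dimensions [13]. They then treated $h(z)=(z,0)$ with $m<n$, where the Hardy space is also dense [14], and gave explicit formulas in [15].

To my knowledge these are the best results available. All of them require $h$ to be a totally geodesic isometric embedding. Frankel's problem, recorded in [2], asks which Levi-flat hypersurfaces bound domains with nonconstant bounded holomorphic functions.

### New results

Call $\rho$ *convex cocompact* if $h$ is a quasi-isometric embedding. For $m=n=1$, call $\rho$ *Fuchsian* if it is discrete and faithful. Its image is then cocompact, so it is convex cocompact. The Fuchsian conjugacy classes form two copies of Teichmüller space, one for each orientation. We call *exceptional* the two classes for which one can take $h(z)=z$ or $h(z)=\bar z$.

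Let $m=1$. Write $\lambda$ for the Liouville probability measure on $T^1\Sigma$, and $v(t)$ for the lifted geodesic with initial vector $v$. The *geodesic stretch* is
$$\chi=\chi(\rho)=\lim_{R\to\infty}\frac1R\int a_R\,d\lambda,\qquad a_R(v)=d\big(h(v(0)),h(v(R))\big).$$
We use a theorem of Thurston: *if $\rho$ is Fuchsian, then $\chi(\rho)\ge1$, with equality exactly when $\rho$ is exceptional* (see [7, 11]).

For $m=n=1$ we continue the Bergman scale below $-1$ in the usual way. The quantity $Qf=(1-|w|^2)|\partial_wf|$ is invariantly defined, and we may take $dV=\delta^2d\mu(z)d\mu(w)$. For $1\le p<\infty$ and $\alpha>-2$ put
$$A^p_\alpha(\Omega)=\Big\{f\in\mathcal O(\Omega):\int_\Omega (Qf)^p\,\delta^{\alpha+2}\,d\mu(z)d\mu(w)<\infty\Big\}.$$
In the fibre coordinate $t=(w-h(z))/(1-\overline{h(z)}w)$ we have $\delta=1-|t|^2$. The Hardy–Littlewood characterization of Bergman spaces by derivatives therefore shows that the two definitions agree for $\alpha>-1$. For $p=2$ and $f=\sum f_j(z)t^j$, the condition reads $\sum_{j\ge1}j^{-1-\alpha}\|f_j\|^2_{L^2(\Sigma)}<\infty$. Thus $A^2_{-1}$ is the Hardy space of [1], and smaller $\alpha$ gives Dirichlet-type spaces.

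**Theorem A.** *Let $m=n=1$, let $\rho$ be Fuchsian, and put $\alpha_\rho=1/\chi(\rho)-2\in(-2,-1]$.*

1. *The space $\mathcal E=\bigcap_{1\le p<\infty}\bigcap_{\alpha>\alpha_\rho}A^p_\alpha(\Omega)$ is dense in $\mathcal O(\Omega)$.*
2. *$A^p_\alpha(\Omega)=\mathbb C$ whenever $1\le p<\infty$ and $-2<\alpha\le\alpha_\rho$.*
3. *If $\rho$ is not exceptional, then $\alpha_\rho<-1$, and there is a zero-free $F\in H^\infty(\mathbb D^2)$ such that*
$$g\longmapsto\sum_{\gamma\in\Gamma}(Fg)\circ\gamma$$
*maps $\mathbb C[z,w]$ into $H^\infty(\Omega)\cap\mathcal E$, with dense image in $\mathcal O(\Omega)$.*

Since $H^\infty\subset A^2_{-1}$, this settles Frankel's problem for Fuchsian disc bundles.

**Corollary.** *A Fuchsian disc bundle has a nonconstant bounded holomorphic function if and only if its holonomy is not exceptional.*

**Theorem B.**

1. *Let $m\le n$, and let $h(z)=(z,0)$ or $h(z)=(\bar z,0)$. Write $w=(w',w'')\in\mathbb C^m\times\mathbb C^{n-m}$, and put $y=w'$ or $y=\overline{w'}$ respectively. Then the holomorphic functions satisfying*
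$$|f(z,w)|\le C_f\,(1+d(z,y))$$
*are dense in $\mathcal O(\Omega)$.*
2. *Let $m=1$ and let $n$ be arbitrary. If $\rho$ is convex cocompact and $\chi(\rho)>1$, then $H^\infty(\Omega)$ is dense in $\mathcal O(\Omega)$.*

In part 1, $d(z,y)\le\ell\le\log(4/\delta)$. So these functions belong to $A^p_\alpha$ for all $p<\infty$ and $\alpha>-1$. If $m<n$, they also belong to the fibrewise Hardy spaces $H^p$ for all $p<\infty$, because $\log(1-|w'|)\in L^p(\partial\mathbb B^n)$. Part 1 thus strengthens the density theorems of [1, 13, 14] to a pointwise bound. Part 2 applies, for example, to every discrete faithful action on the real disc $\mathbb B^n\cap\mathbb R^2$, for which $\chi\ge2$.

**Sources of the method.** Poincaré series on these domains go back to Ohsawa (see [1]). Damping by the exponential of a sum of kernels is borrowed from Jones's interpolation formula [9]. Assigning each orbit point to one coordinate is an idea from polydisc interpolation [4]. Lemma 5 is related to the convergence theorem of Bishop and Steger [6]. Logarithmic bounds for analytic continuations of Laplace eigenfunctions, which live on the mirror disc bundle, are due to Bernstein and Reznikov [5]. The integral in Section 6 is Adachi's formula with unequal exponents, as in the holographic transform of [12].

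## 2. Geometric preliminaries

From now on $\rho$ is convex cocompact. The letters $C,c$ denote positive constants independent of the points and group elements under discussion. Put
$$|\gamma|_1=d(0,\gamma0),\qquad|\gamma|_2=d(0,\rho(\gamma)0).$$
Fix $r>0$ such that the $r$-balls centred on $\Gamma0$ cover $\mathbb B^m$. By volume comparison, a ball of radius $t$ contains at most $Ce^{mt}$ points of $\Gamma0$.

The Gromov product
$$(x|y)_a=\tfrac12\big(d(x,a)+d(a,y)-d(x,y)\big)$$
is 1-Lipschitz in each of its three arguments. We use three standard facts about geodesic segments $[x,y]$ in Gromov hyperbolic spaces.

* **(G1)** $(x|y)_a\le d(a,[x,y])\le(x|y)_a+C$.
* **(G2)** The initial segment of $[a,x]$ of length $(x|y)_a$ lies within $C$ of $[a,y]$.
* **(G3)** (Morse lemma.) The Hausdorff distance between $h([x,y])$ and $[h(x),h(y)]$ is at most $C$.

A *foot* of $w\in\mathbb B^n$ is a point $y$ minimizing $d(h(y),w)$. Feet exist because $h$ is proper. If $y$ is a foot of $w$, then $\gamma y$ is a foot of $\rho(\gamma)w$. Also, $y$ is always a foot of $h(y)$.

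**Lemma 1.** *If $y$ is a foot of $w$, then for all $a,x,z\in\mathbb B^m$,*
$$(h(x)|w)_{h(a)}\le C(x|y)_a+C,\qquad d(z,y)\le C(1+\ell(z,w)).$$

*Proof.* Let $s=(h(x)|w)_{h(y)}$. By (G2) and (G3), the point of $[h(y),w]$ at distance $s$ from $h(y)$ lies within $C$ of the image of $h$. Minimality of $y$ gives $s\le C$. The triangle inequality, (G1) and (G3) now give
$$(h(x)|w)_{h(a)}\le(h(x)|h(y))_{h(a)}+s\le C\,d(a,[x,y])+C\le C(x|y)_a+C.$$
The second assertion follows from $d(h(z),h(y))\le2\ell(z,w)$. ∎

For $a$ in either ball, put
$$k_a(z)=\frac{1-|a|^2}{1-\langle z,a\rangle}.$$
Then $k_a(a)=1$ and $\operatorname{Re}(1/k_a)\ge1/2$. By (1),
$$|k_a(z)|=\frac{\cosh(d(0,z)/2)}{\cosh(d(0,a)/2)\cosh(d(a,z)/2)}.$$
Consequently
$$|k_a|\le2,\qquad |k_a(z)|\le4e^{-(0|z)_a},\qquad \operatorname{Re}k_a(z)\ge\tfrac12|k_a(z)|^2\ge\tfrac18e^{-2(0|z)_a}.\tag{2}$$

## 3. A density criterion for Poincaré series

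Write $\xi=(z,w)$ for points of $X$, and $[\xi]$ for their images in $\Omega$. The letter $y$ denotes an arbitrary foot of $w$. Put $\Theta G=\sum_\gamma G\circ\gamma$ and $W(\xi)=1+d(0,z)+d(0,w)$. Define
$$\begin{aligned}
\mathcal B&=\{g\in\mathcal O(X):|g|\le CW^k\text{ for some }C,k\},\\
\mathcal L&=\{f\in\mathcal O(\Omega):|f(z,w)|\le C(1+d(z,y))\text{ for some }C\}.
\end{aligned}$$
By Lemma 1, $d(z,y)\le CW(\xi)$. So $\mathcal L$ lies in the algebra $\mathcal B^\Gamma$ of invariant elements of $\mathcal B$.

Call $F\in\mathcal O(X)$ *admissible* if
$$|F(z,w)|\le Ce^{-(m+1)(z|y)_0}.$$

**Lemma 2.** *If $F$ is admissible, then $\Theta(F\mathcal B)$ is an ideal of $\mathcal B^\Gamma$. Its subspace $\Theta(F\,\mathbb C[z,w])$ is dense in it and is contained in $\mathcal L$.*

*Proof.* Let $t_\gamma=d(\gamma0,[z,y])$. By (G1), $|F(\gamma^{-1}\xi)|\le Ce^{-(m+1)t_\gamma}$. At most $C(1+d(z,y))e^{mt}$ elements satisfy $t_\gamma\le t$. Also $|\gamma|_1\le t_\gamma+CW(\xi)$, so $W(\gamma^{-1}\xi)\le C(1+t_\gamma)W(\xi)$. Hence, for $k\ge0$,
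$$\sum_\gamma|F(\gamma\xi)|\,W(\gamma\xi)^k\le C_k(1+d(z,y))\,W(\xi)^k,\tag{3}$$
and the series converges locally uniformly. This proves both inclusions. The ideal property follows from $f\,\Theta(Fg)=\Theta(Ffg)$ for invariant $f$.

If $|g|\le CW^k$, the dilates $g(s\xi)$, $0<s<1$, obey the same bound and converge locally uniformly to $g$. Each dilate is a uniform limit on $X$ of polynomials. Density follows from (3) by dominated convergence. ∎

**Lemma 3.** *Let $F_1,\dots,F_q$ be admissible. Suppose their common zero set is invariant and has compact image $D\subset\Omega$. Put $\mathcal P=\sum_i\Theta(F_i\mathcal B)$.*

1. *If $[\xi]\notin D$, then $\mathcal P$ contains a function not vanishing at $[\xi]$ and separates $[\xi]$ from every other point. The differentials of its elements span the cotangent space at $[\xi]$.*
2. *For each compact $K\subset\Omega$, the hull $\{[\xi]:|f(\xi)|\le\sup_K|f|\text{ for all }f\in\mathcal P\}$ is compact.*

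*Proof.* Let $[\xi]\notin D$. Take a scalar multiple $F$ of some $F_i$ with $F(\xi)=1$. Let $K$ be compact, with preimage $\widetilde K\subset X$, and suppose there is a function
$$\kappa\in H^\infty(X),\qquad\kappa(\xi)=1,\qquad|\kappa|\le\tfrac12\text{ on }\widetilde K.\tag{4}$$
When $K$ is empty, $\kappa=1$ will do. Fix $\xi'\notin\Gamma\xi$ and set $E=\Gamma\xi\cup\Gamma\xi'$.

For large $l$, the function $G_0=F\kappa^l$ has modulus at most $1/2$ on $\widetilde K$. By (3), it has modulus greater than $1/2$ at only finitely many points of $E$. Choose a polynomial $P$ equal to $1$ at $\xi$ and to $0$ at the other such points. For large $l'$, the bounded function $G=PG_0^{l'}$ satisfies
$$G(\xi)=1,\qquad|G|\le\tfrac12\text{ on }\widetilde K\cup(E\setminus\{\xi\}).$$
The family $\{G\circ\gamma\}$ is uniformly bounded, hence equicontinuous at $\xi$. Thus $|G\circ\gamma|\le3/4$ on a fixed neighbourhood of $\xi$ for all $\gamma\ne1$. By (3), for each polynomial $g$, as $j\to\infty$,
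$$\begin{aligned}
\Theta(FG^jg)&\to0&&\text{uniformly on }K\cup\{[\xi']\},\\
\Theta(FG^jg)-FG^jg&\to0&&\text{uniformly near }\xi.
\end{aligned}$$
For $g=1$, the values of $\Theta(FG^jg)$ at $\xi$ tend to $1$. For $g(\xi)=0$, the differentials at $\xi$ tend to $dg(\xi)$. This proves part 1. It also shows that (4) excludes $[\xi]$ from the hull of $K$.

For part 2, let $K\subset\{\ell\le R\}$. It suffices to obtain (4) for some lift of every point at which $\ell$ is large enough.

By continuity there is $a\in[z,y]$ such that $h(a)$ is equidistant from $h(z)$ and $h(y)$. Choose the lift so that $d(a,0)\le r$. Then
$$|d(0,h(z))-d(0,h(y))|\le C.$$
Put $\kappa(z_1,w_1)=k_z(z_1)k_w(w_1)$, so that $\kappa(\xi)=1$. Suppose $|\kappa(z_1,w_1)|>1/2$ at some point of $\widetilde K$. By (2), both $(0|z_1)_z$ and $(0|w_1)_w$ are at most $\log16$.

By Lemma 1 and (G1), both $h(z)$ and $w$ then lie within $C+R$ of $[0,h(z_1)]$. By (G3), $d(w,h(y))\le C+R$. So the distances from $0$ to $h(z)$ and to $w$ differ by at most $C+R$. Comparing their nearest points on $[0,h(z_1)]$ gives $\ell(\xi)\le C+5R$. Thus (4) holds whenever $\ell(\xi)>C+5R$. ∎

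We use two classical facts about reduced complex spaces $Y$; see [8].

* **(S1)** (Oka–Weil.) Suppose a unital subalgebra of $\mathcal O(Y)$ separates points, gives a local embedding at each point, and has compact hulls of compact sets. Then $Y$ is Stein and the subalgebra is dense. Indeed, finitely many of its elements embed a neighbourhood of any given compact set as a closed subspace of a polydisc. One extends by Theorem B and expands in a power series.
* **(S2)** (Cartan.) If $Y$ is Stein, a closed ideal of $\mathcal O(Y)$ consists of all global sections of the coherent ideal sheaf that it generates.

**Proposition 4.** *If $F$ is admissible and zero-free, then $\Theta(F\,\mathbb C[z,w])$ is dense in $\mathcal O(\Omega)$.*

*Proof.* By Lemma 3 with $D=\emptyset$ and (S1), $\Omega$ is Stein and $\mathcal B^\Gamma$ is dense. The closure of $\Theta(F\mathcal B)$ is therefore an ideal of $\mathcal O(\Omega)$. It has no common zero, so it is all of $\mathcal O(\Omega)$ by (S2). Now apply Lemma 2. ∎

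## 4. Bounded holomorphic functions

Let $m=1$, and let $\phi_t$ be the geodesic flow. Lemma 1, applied to three points on a geodesic, gives
$$a_R+a_S\circ\phi_R-C\le a_{R+S}\le a_R+a_S\circ\phi_R.\tag{5}$$
Thus $\int a_R\,d\lambda$ is subadditive in $R$, and $\int a_R\,d\lambda-C$ is superadditive. By Fekete's lemma,
$$\chi R\le\int a_R\,d\lambda\le\chi R+C.\tag{6}$$

### 4.1. A partition of the group

We need the large deviation theorem for the geodesic flow [10, 16]: for every Lipschitz function $\varphi$ on $T^1\Sigma$ and every $\varepsilon>0$, there are $C,c>0$ such that
$$\lambda\Big\{v:\Big|\frac1R\int_0^R\varphi(\phi_tv)\,dt-\int\varphi\,d\lambda\Big|>\varepsilon\Big\}\le Ce^{-cR}.$$

**Lemma 5.** *There is a partition $\Gamma=S_1\sqcup S_2$ with $S_i^{-1}=S_i$ such that*
$$\sum_{\gamma\in S_1}(1+|\gamma|_1)e^{-|\gamma|_1}<\infty,\qquad\sum_{\gamma\in S_2}e^{-\beta|\gamma|_2}<\infty\quad\text{for every }\beta>1/\chi.$$

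*Proof.* For $T\ge1$, the function $\varphi=a_T/T$ is Lipschitz and has mean at least $\chi$. Let $k=\lfloor R/T\rfloor$ and $0\le s\le T$. By (5) and the Lipschitz bound on $h$,
$$a_R(v)\ge\sum_{i=0}^{k-1}a_T(\phi_{s+iT}v)-Ck-CT.$$
Averaging in $s$ gives
$$a_R(v)\ge\int_0^R\varphi(\phi_tv)\,dt-CR/T-CT.$$
Given $\varepsilon>0$, take $T$ large and apply the large deviation theorem. We obtain
$$\lambda\{a_R\le(\chi-\varepsilon)R\}\le C_\varepsilon e^{-c_\varepsilon R}.\tag{7}$$

Let $\Gamma_j=\{\gamma:j\le|\gamma|_1<j+1\}$. For $j\ge1$ and $\gamma\in\Gamma_j$, consider
$$V_\gamma=\{v\in T^1\mathbb D:d(v(0),0)\le1,\ d(v(j),\gamma0)\le3\}.$$
At each permitted base point, this set contains an interval of directions of length at least $ce^{-j}$. So its measure is at least $ce^{-j}$. For fixed $j$, the map $\bigsqcup_{\gamma\in\Gamma_j}V_\gamma\to T^1\Sigma$ has multiplicity at most $C$. On $V_\gamma$ we have $a_j\le|\gamma|_2+C$. Hence (7), applied with $\varepsilon/2$, yields
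$$\#\{\gamma\in\Gamma_j:|\gamma|_2<(\chi-\varepsilon)j\}\le j^{-3}e^j$$
for all sufficiently large $j$, depending on $\varepsilon$.

Choose $\varepsilon_j\to0$ so slowly that this bound holds with $\varepsilon=\varepsilon_j$ for all large $j$. Define
$$S_1=\bigcup_j\{\gamma\in\Gamma_j:|\gamma|_2<(\chi-\varepsilon_j)j\},\qquad S_2=\Gamma\setminus S_1.$$
Both sets are symmetric, since $|\gamma^{-1}|_i=|\gamma|_i$. The first series is dominated by $C\sum j^{-2}$, and the second by $C\sum e^{j-\beta(\chi-\varepsilon_j)j}$. ∎

### 4.2. A uniformly bounded Poincaré series

Assume $\chi>1$ for the rest of this section. Define
$$U_1(z)=\sum_{\gamma\in S_1}(1+|\gamma|_1)\,k_{\gamma0}(z),\qquad U_2(w)=\sum_{\gamma\in S_2}k_{\rho(\gamma)0}(w).$$
We have $|k_a(z)|\le4e^{-d(0,a)}/(1-|z|)$. So both series converge locally uniformly, by Lemma 5 with $\beta=1$. Every term has positive real part. Put
$$U(z,w)=U_1(z)+U_2(w),\qquad F=e^{-AU},$$
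where $A$ is a large constant.

**Proposition 6.** *For all sufficiently large $A$, the zero-free function $F$ is admissible and*
$$\sup_{\xi\in X}\ \sum_{\gamma\in\Gamma}|F(\gamma\xi)|<\infty.$$

*Proof.* We first show that
$$\operatorname{Re}U(z,w)\ge c\,(z|y)_0.\tag{8}$$
Let $\sigma$ be the initial segment of $[0,z]$ of length $(z|y)_0$. At least $(z|y)_0/(2r)$ orbit points $\gamma0$ lie within $r$ of $\sigma$. For each of them, $(0|z)_{\gamma0}\le r$, and $(0|y)_{\gamma0}\le C$ by (G2). Lemma 1 then gives $(0|w)_{\rho(\gamma)0}\le C$. By (2), each such $\gamma$ contributes at least $c$ to $\operatorname{Re}U$, whether it belongs to $S_1$ or to $S_2$. This proves (8), and hence admissibility for large $A$.

Now fix $\xi=(z,w)$ and put $u_\gamma=\operatorname{Re}U(\gamma^{-1}\xi)$. By (2), equivariance and Lemma 1,
$$u_\gamma\ge c\sum_{\eta\in\gamma S_1}e^{-2(\gamma0|z)_{\eta0}}+c\sum_{\eta\in\gamma S_2}e^{-C(\gamma0|y)_{\eta0}}.\tag{9}$$
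For an integer $k\ge1$, let $E_k=\{\gamma:u_\gamma\le k\}$. By (8) and (G1), every $\gamma0$ with $\gamma\in E_k$ lies within $Ck$ of $[z,y]$. In particular, $E_k$ is finite.

Take two distinct elements of $E_k$. Name them $\gamma,\eta$ so that, going from $z$ to $y$, the point of $[z,y]$ nearest to $\gamma0$ comes no later than the point nearest to $\eta0$. The Lipschitz property of the Gromov product gives
$$(\eta0|z)_{\gamma0}\le Ck,\qquad(\gamma0|y)_{\eta0}\le Ck.$$
There are two cases.

* If $\eta^{-1}\gamma\in S_1$, then $\gamma$ contributes at least $ce^{-Ck}$ to the lower bound (9) for $u_\eta$.
* Otherwise $\gamma^{-1}\eta\in S_2$, by symmetry of the partition. Then $\eta$ contributes at least $ce^{-Ck}$ to the lower bound for $u_\gamma$.

Different unordered pairs give different terms. Therefore
$$\binom{\#E_k}{2}\,ce^{-Ck}\le\sum_{\gamma\in E_k}u_\gamma\le k\,\#E_k.$$
It follows that $\#E_k\le e^{C_0k}$, with $C_0$ independent of $\xi$, $k$ and $A$. For $A>C_0$ we conclude that
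$$\sum_\gamma e^{-Au_\gamma}\le\sum_{k\ge1}e^{C_0k}e^{-A(k-1)}<\infty.\qquad∎$$

Propositions 4 and 6 prove Theorem B(2).

### 4.3. Integrability down to the critical weight

**Proposition 7.** *Suppose also that $n=1$. If $A$ is sufficiently large, then $\Theta(Fg)\in A^p_\alpha(\Omega)$ for every polynomial $g$, every $1\le p<\infty$ and every $\alpha>1/\chi-2$.*

*Proof.* Put $f=\Theta(Fg)$ and $\beta=\alpha+2$. By Proposition 6 and the Schwarz–Pick lemma, $Qf$ is bounded. Since also $\delta\le1$, it suffices to treat $p=1$ and $1/\chi<\beta<1$. Unfolding the series gives
$$\int_\Omega Qf\,\delta^\beta\,d\mu\,d\mu\le\int_XQ(Fg)\,\delta^\beta\,d\mu\,d\mu,$$
and
$$Q(Fg)\le C_{g,A}\,|F|\,\big(1-|w|^2+QU_2(w)\big).$$

We have $\ell=d(0,h(z))+d(0,w)-2(h(z)|w)_0$. By Lemma 1 and (8), $(h(z)|w)_0\le C\operatorname{Re}U+C$. So for $A$ large, independently of $\beta$,
$$|F|\,\delta^\beta\le C\,e^{-\frac A2\operatorname{Re}U_1(z)}\,e^{-\beta d(0,h(z))}\,(1-|w|^2)^\beta.$$
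The integral over $X$ is thus bounded by a product of an integral in $z$ and an integral in $w$.

For the first, cover $\mathbb D$ by the $r$-balls about the points $\gamma0$. If $\gamma\in S_1$, then $\operatorname{Re}U_1\ge c|\gamma|_1$ on the corresponding ball, by (2). Hence
$$\int_{\mathbb D}e^{-\frac A2\operatorname{Re}U_1(z)-\beta d(0,h(z))}d\mu(z)\le C\sum_{\gamma\in S_1}e^{-cA|\gamma|_1/2}+C\sum_{\gamma\in S_2}e^{-\beta|\gamma|_2}.$$
This is finite when $cA>2$.

For the second, $\int(1-|w|^2)^{1+\beta}d\mu<\infty$. Integration in polar coordinates gives
$$\int_{\mathbb D}Qk_a\,(1-|w|^2)^\beta d\mu\le4\pi(1-|a|^2)\int_0^1\frac{(1-s)^{\beta-1}}{1-|a|^2s}\,ds\le C_\beta(1-|a|^2)^\beta.$$
Summing over $a=\rho(\gamma)0$, $\gamma\in S_2$, gives a finite bound by Lemma 5. ∎

Thurston's theorem and Propositions 4, 6 and 7 prove Theorem A(3). They also prove Theorem A(1) for non-exceptional $\rho$.

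## 5. Proof of Theorem A(2)

Let $f\in A^p_\alpha(\Omega)$, where $0<\beta=\alpha+2\le1/\chi$. If $\partial_wf\equiv0$, then $f$ descends to the compact surface $\Sigma$ and is constant. Suppose $\partial_wf\not\equiv0$. Then $\log Qf$ is locally integrable on $X$. For fixed $w$, it is subharmonic in $z$ or identically $-\infty$.

On the relatively compact set
$$\{(v,w)\in T^1\mathbb D\times\mathbb D:d(h(v(0)),w)<1\}/\Gamma,$$
let $\nu$ be the probability measure proportional to the product of Liouville measure and $\mu$. All unit balls have the same area, so $\nu$ projects to $\lambda$. The submean inequality on hyperbolic circles gives
$$\int\log Qf(v(R),w)\,d\nu\ge\int\log Qf(v(0),w)\,d\nu>-\infty.$$
Also $\log\delta(v(R),w)\ge-a_R(v)-1$. Put $H=(Qf)^p\delta^\beta$. Jensen's inequality and (6) give
$$J(R):=\int H(v(R),w)\,d\nu\ge c\,e^{-\beta\chi R}\ge c\,e^{-R}.$$
Hence $\int_0^\infty J(R)\sinh R\,dR=\infty$.

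On the other hand, use polar coordinates $z=v(R)$ about $x=v(0)$, and integrate first in $x$. This gives
$$\int_0^\infty J(R)\sinh R\,dR=c\int_\Omega H(z,w)\;\mu\{x:d(h(x),w)<1\}\;d\mu(z)d\mu(w).$$
The sets $\{x:d(h(x),w)<1\}$ have uniformly bounded diameter, because $h$ is a quasi-isometry. So the right side is finite, a contradiction. ∎

## 6. Proof of Theorem B(1)

With $y$ as in the statement, (1) gives
$$\cosh^2\frac{d(h(x),w)}2=\frac{1-|w'|^2}{1-|w|^2}\,\cosh^2\frac{d(x,y)}2.$$
Thus $y$ is the unique foot of $w$, and we must show that $\mathcal L$ is dense. Again by (1),
$$|1-\langle z,y\rangle|=\frac{\cosh(d(z,y)/2)}{\cosh(d(0,z)/2)\cosh(d(0,y)/2)}\le4e^{-(z|y)_0}.\tag{10}$$

If $h(z)=(\bar z,0)$, then $F=(1-\sum_{i\le m}z_iw_i)^{m+1}$ is zero-free and admissible. Lemma 2 and Proposition 4 finish this case.

Now let $h(z)=(z,0)$. The graph of $h$ descends to a compact connected complex submanifold $D\subset\Omega$.

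**Lemma 8.** *For each $f\in\mathcal O(\Omega)$ and each $N$, some element of $\mathcal L$ agrees with $f$ to order $N$ along $D$.*

*Proof.* By induction, it suffices to realize the leading term of a function $f$ that vanishes to order $N\ge0$ along $D$. This term is
$$\psi(x;v',v'')=\lim_{\varepsilon\to0}\varepsilon^{-N}f\big(x,h(x)+\varepsilon(v',v'')\big).$$
It is holomorphic, and is a homogeneous polynomial of degree $N$ in $(v',v'')$.

Each $\rho(\gamma)$ is induced by a matrix in $U(m,1)\times U(n-m)$. So
$$\rho(\gamma)(x,v'')=\big(\gamma x,\ T_\gamma v''/j_\gamma(x)\big),$$
where $T_\gamma$ is unitary and $j_\gamma$ is the affine denominator of $\gamma$. Invariance of $f$ gives
$$\psi\big(\gamma x;\,d\gamma_xv',\,T_\gamma v''/j_\gamma(x)\big)=\psi(x;v',v'').\tag{11}$$
Each bihomogeneous part of $\psi$ also satisfies (11). We may therefore assume that $\psi$ has degree $a$ in $v'$ and degree $b$ in $v''$. By cocompactness, $\psi$ is bounded with respect to the invariant metric. Hence
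$$|\psi(x;v',v'')|\le C\Big(\frac{|v'|}{1-|x|}\Big)^a\Big(\frac{|v''|}{\sqrt{1-|x|^2}}\Big)^b.\tag{12}$$

If $a=0$, then $\psi(w';0,w'')$ is invariant and bounded, and has leading term $\psi$.

If $a\ge1$, put $z_s=(1-s)z+sw'$ and
$$I\psi(z,w)=\frac1{\mathrm B(a+b,a)}\int_0^1\psi\big(z_s;\,s(1-s)(w'-z),\,sw''\big)\frac{ds}{s(1-s)},$$
where $\mathrm B$ is the beta function. This function is holomorphic on $X$ and has leading term $\psi$. For $m=n=1$ it is Adachi's integral.

*Invariance.* Substitute $s=e^\tau/(1+e^\tau)$, and write
$$c_\xi(\tau)=\frac{h(z)+e^\tau w}{1+e^\tau}=(c_1(\tau),c_2(\tau))\in\mathbb C^m\times\mathbb C^{n-m}.$$
The integral becomes $\int_{\mathbb R}\Psi_\xi(\tau)\,d\tau$, where $\Psi_\xi=\psi(c_1;\dot c_1,c_2)$. Since $\rho(\gamma)$ is fractional linear,
$$\rho(\gamma)c_\xi(\tau)=c_{\gamma\xi}(\tau+\tau_0),\qquad e^{\tau_0}=j_\gamma(w')/j_\gamma(z).$$
By (11), $\Psi_\xi(\tau)=\Psi_{\gamma\xi}(\tau+\tau_0)$. For $w$ near $h(z)$, we can take $\tau_0$ small, and $\Psi_{\gamma\xi}$ is holomorphic and decays exponentially in the strip $|\operatorname{Im}\tau|<1$. Shifting the contour gives $I\psi(\gamma\xi)=I\psi(\xi)$ at these points. The identity theorem extends the equality to $X$.

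*Growth.* By invariance, we may assume $|z|\le r_0$ for a fixed $r_0<1$. Convexity of the balls gives
$$s|w''|\le\sqrt{1-|z_s|^2},\qquad1-|z_s|\ge(1-s)(1-r_0)+s(1-|w'|).$$
With (12), these inequalities yield
$$|I\psi(z,w)|\le C\int_0^1\frac{ds}{1-|z_s|}\le C\Big(1+\log\frac1{1-|w'|}\Big)\le C(1+d(z,w')).$$
Thus $I\psi\in\mathcal L$. ∎

We have $|w-h(z)|^2\le2|1-\langle z,w'\rangle|$. By (10), the functions $F_i=(w_i-h_i(z))^{2m+2}$, $1\le i\le n$, are admissible. Their common zero set is the graph of $h$. Let $\mathcal P$ be the associated ideal of $\mathcal B^\Gamma$.

By Lemma 3, $\Omega$ is holomorphically convex. Its Remmert reduction $\pi:\Omega\to Y$ contracts $D$ to a point $o$ and is biholomorphic elsewhere. The space $Y$ is Stein, and $\pi_*\mathcal O_\Omega=\mathcal O_Y$. Let $\mathfrak m$ be the maximal ideal at $o$, and put $\mathcal J_k=\{f\in\mathcal O(Y):f_o\in\mathfrak m^k\}$.

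Grauert's comparison theorem [3, Ch. III, §3] gives, for each $k$, an $l$ such that $\pi_*(\mathfrak m^l\mathcal O_\Omega)_o\subset\mathfrak m^k$. By the Nullstellensatz, a function vanishing to sufficiently high order along $D$ therefore belongs to $\mathcal J_k$. Lemma 8 now gives
$$\mathcal O(Y)=\mathcal L+\mathcal J_k\qquad\text{for every }k.\tag{13}$$

Taking $k=2$ shows that $\mathcal L\subset\mathcal B^\Gamma$ gives a local embedding at $o$. By Lemma 3 and (S1), $\mathcal B^\Gamma$ is dense in $\mathcal O(Y)$. Thus $\overline{\mathcal P}$ is a closed ideal of $\mathcal O(Y)$ with zero set contained in $\{o\}$. By (S2) and the Nullstellensatz, it contains some $\mathcal J_k$. By Lemma 2, $\overline{\mathcal P}\subset\overline{\mathcal L}$. Now (13) gives $\overline{\mathcal L}=\mathcal O(\Omega)$. ∎

The case $m=n=1$ proves Theorem A(1) for the two exceptional representations, for which $\alpha_\rho=-1$. This completes the proofs of Theorems A and B.
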